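\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{definition}{Definition}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\numberwithin{equation}{section}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\id}{id}

\begin{document}

\title{Symmetric projections and the Pauli representation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Banica and Collins that the Pauli representation of $A_s(4)$ is faithful. A $4\times4$ magic unitary can be packed into a single symmetric projection of trace one, and the entries of such a projection always commute. The result then follows from the Gelfand theorem. We recover the integration formula for $A_s(4)$ as a consequence.
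\end{abstract}

\maketitle

\section*{Introduction}

The quantum permutation algebra $A_s(n)$ was introduced by Wang in \cite{wa}. It is generated by $n^2$ projections $u_{ij}$, which sum to $1$ along each row and each column, and it is noncommutative as soon as $n\geq4$. At $n=4$, Banica and Moroianu \cite{bm} used the Pauli matrices to construct a representation
$$\pi:A_s(4)\to C(SU_2,M_4(\mathbb C)).$$

The main theorem of Banica and Collins in \cite{bc} states that $\pi$ is faithful. See \cite{v2} for a recent account. We know of three proofs:
\begin{enumerate}
\item In \cite{bc} it is shown that $\pi$ preserves the Haar functional, by a computation with noncrossing partitions and their Kreweras complements. Faithfulness then comes from the amenability of the dual quantum group.

\item Banica and Bichon \cite{bb} find a new presentation of $A_s(4)$, and identify it with a cocycle twist of $C(SO_3)$. Their proof uses the fusion rules, the Haar functional, and again amenability.

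\item Katsura, Ogawa and Takeuchi \cite{kot} use no quantum group theory. They prove the stronger statement that a twisted crossed product of $A_s(4)$ by $\mathbb Z_2^4$ is isomorphic to $M_4(C(\mathbb RP^3))$. The isomorphism and its inverse are checked on generators and relations, by cocycle identities and case-by-case computations, in Sections 3--7 of their paper.
\end{enumerate}

The proof given here needs only the quaternion relations and the Gelfand--Naimark theorems. The idea is to reconstruct, from an arbitrary magic unitary $u$, the point of $SU_2$ at which $\pi$ should be evaluated. There are three steps:
\begin{enumerate}
\item If a projection $p\in M_n(B)$ over a $C^*$-algebra satisfies $p_{ij}=p_{ji}$ and $\sum p_{ii}=1$, then its entries commute. This is a three-line sum of squares.

\item For a suitable orthonormal basis $\Omega_{ij}$ of $\mathbb C^4\otimes\mathbb C^4$, the operator $p=\sum P(\Omega_{ij})\otimes u_{ij}$ is such a projection, where $P(\xi)$ is the projection onto $\xi$. Thus $p$ is an ordinary family of lines in $\mathbb R^4$.

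\item The Pauli representation, evaluated along this family, contains $u$.
\end{enumerate}

The closest earlier work is \cite{kot}. The plan of recovering the coordinates of $\mathbb RP^3$ from $u$ appears there, and the entries of our $p$ play the role of the elements called $F_{i,j}$ in that paper. The gain here is that the quadratic relations between these elements need no checking, because of step (1), and that the crossed product, its cocycle and the inverse isomorphism are replaced by one invariant subspace. Other related ideas are credited where they occur.

The notation is fixed in Section 1, and the proof is in Sections 2--3. Section 4, which is not needed for faithfulness, deduces the integration formula of \cite{bc}.

\section{The Pauli representation}

All $C^*$-algebras and representations are unital.

\begin{definition}
A square matrix over a $C^*$-algebra is a magic unitary if its entries are projections, with sum $1$ on every row and every column. We denote by $A_s(4)$ the universal $C^*$-algebra generated by the entries of a $4\times4$ magic unitary $u=(u_{ij})$.
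\end{definition}

Projections with sum $1$ are automatically pairwise orthogonal, so this agrees with the definition in \cite{bc}.

We use the Pauli matrices in their quaternionic form:
$$c_1=\begin{pmatrix}1&0\\0&1\end{pmatrix}\quad
c_2=\begin{pmatrix}\mathrm i&0\\0&-\mathrm i\end{pmatrix}\quad
c_3=\begin{pmatrix}0&1\\-1&0\end{pmatrix}\quad
c_4=\begin{pmatrix}0&\mathrm i\\\mathrm i&0\end{pmatrix}$$

The matrices $\pm c_i$ form a group of unitaries, in which $c_2,c_3,c_4$ anticommute and have square $-1$. With $\tr$ denoting the normalized trace, we have
\begin{equation}\label{avg}
\frac14\sum_ic_i\alpha c_i^*=\frac14\sum_ic_i^*\alpha c_i=\tr(\alpha)1\qquad(\alpha\in M_2(\mathbb C)).
\end{equation}
Indeed, this is clear for $\alpha=1$, and for $\alpha=c_2,c_3,c_4$ each sum has two terms equal to $\alpha$ and two equal to $-\alpha$.

Let $V$ be the Hilbert space $M_2(\mathbb C)$, with $\langle\xi,\eta\rangle=\tr(\eta^*\xi)$. The orthonormal basis $c_1,\ldots,c_4$ gives identifications $V=\mathbb C^4$ and $B(V)=M_4(\mathbb C)$. The words ``real'' and ``antisymmetric'', as well as the matrix units $e_{rs}$, refer to this basis. In particular, $SU_2$ is the set of real unit vectors of $V$.

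Multiplication by a unitary matrix, on either side, is a unitary operator on $V$. So for $x\in SU_2$, every row and every column of the array $(c_ixc_j)$ is an orthonormal basis of $V$. This allows the following definition, from \cite{bm}.

\begin{definition}
For $x\in SU_2$, the representation $\pi_x:A_s(4)\to M_4(\mathbb C)$ is given by
$$\pi_x(u_{ij})=P(c_ixc_j),$$
where $P(\xi)$ is the orthogonal projection onto $\mathbb C\xi$. The Pauli representation $\pi:A_s(4)\to C(SU_2,M_4(\mathbb C))$ is given by $\pi(a)(x)=\pi_x(a)$.
\end{definition}

Define $g_{ij}\in B(V)$ by $g_{ij}(\xi)=c_i\xi c_j$, so that $\pi_x(u_{ij})=g_{ij}P(x)g_{ij}^*$.

\begin{lemma}\label{g}
The matrices $g_{ij}$ have the following properties:
\begin{enumerate}
\item They are real orthogonal.
\item $\Tr(g_{kl}^*g_{ij})=4\delta_{ik}\delta_{jl}$, where $\Tr$ is the usual trace of $M_4(\mathbb C)$.
\item The six matrices $g_{k1},g_{1k}$ with $k\neq1$ span the antisymmetric matrices.
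\end{enumerate}
\end{lemma}

\begin{proof}
(1) Each $g_{ij}$ permutes the basis, up to signs.

(2) By \eqref{avg}, the map $\xi\mapsto\alpha\xi\beta$ has trace $\sum_r\tr(c_r^*\alpha c_r\beta)=4\tr(\alpha)\tr(\beta)$. Take $\alpha=c_k^*c_i$ and $\beta=c_jc_l^*$.

(3) These matrices are orthogonal with square $-1$, hence antisymmetric. They are independent by (2), and the space in question has dimension $6$.
\end{proof}

\section{Symmetric projections}

We begin with a general fact, which has nothing to do with Pauli matrices.

\begin{lemma}\label{comm}
Let $B$ be a $C^*$-algebra, and $p\in M_n(B)$ a projection such that $p_{ij}=p_{ji}$ for all $i,j$, and $\sum_ip_{ii}=1$. Then the entries of $p$ are self-adjoint and commute.
\end{lemma}

\begin{proof}
We have $p_{ij}^*=p_{ji}=p_{ij}$, and $\sum_jp_{ij}p_{kj}=(p^2)_{ik}=p_{ik}$. Fix $l$, and set $z_{ijk}=p_{ij}p_{kl}-p_{kj}p_{il}$. Summing first over $j$, we get:
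\begin{align*}
\sum_{ijk}z_{ijk}^*z_{ijk}
&=\sum_{ijk}(p_{kl}p_{ij}-p_{il}p_{kj})(p_{ij}p_{kl}-p_{kj}p_{il})\\
&=\sum_{ik}\big(p_{kl}p_{ii}p_{kl}-p_{kl}p_{ik}p_{il}-p_{il}p_{ki}p_{kl}+p_{il}p_{kk}p_{il}\big)\\
&=(p^2)_{ll}-(p^3)_{ll}-(p^3)_{ll}+(p^2)_{ll}=0.
\end{align*}

By positivity each $z_{ijk}$ vanishes. So in a product of two entries the first indices can be exchanged, and doing this twice gives
$$p_{ij}p_{kl}=p_{kj}p_{il}=p_{jk}p_{li}=p_{lk}p_{ji}=p_{kl}p_{ij}.\qedhere$$
\end{proof}

These relations, with commutativity imposed, are the usual presentation of $C(\mathbb RP^{n-1})$, see \cite{bme}. The lemma says that commutativity is redundant. In finite dimensions it is a relative of the separability theorem of \cite{hlvc}, for low rank states with positive partial transpose.

We now produce such a projection from a magic unitary.

\begin{definition}\label{defp}
Let $u$ be a $4\times4$ magic unitary over $B(H)$. We define a linear map $\Phi:B(V)\to B(V\otimes H)$ by
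$$\Phi(T)=\frac14\sum_{ij}g_{ij}Tg_{ij}^*\otimes u_{ij}.$$
We set $p_{rs}=\Phi(e_{rs})$, and we regard the matrix $p=(p_{rs})$ as the operator $\sum_{rs}e_{rs}\otimes p_{rs}$ on $V\otimes V\otimes H$.
\end{definition}

In the language of quantum information, $p$ is the Choi matrix \cite{ch} of $\Phi$, and the vectors $\Omega_{ij}$ below form a Bell basis, as in \cite{we}.

\begin{proposition}\label{p}
The matrix $p$ has the following properties:
\begin{enumerate}
\item The vectors $\Omega_{ij}=\frac12\sum_rc_r\otimes g_{ij}(c_r)$ are orthonormal, and
$$p=\sum_{ij}P(\Omega_{ij})\otimes u_{ij}.$$
In particular, $p$ is a projection.
\item We have $\sum_rp_{rr}=1$, and $p_{rs}=p_{sr}$ for all $r,s$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Since $\langle\Omega_{ij},\Omega_{kl}\rangle=\frac14\Tr(g_{kl}^*g_{ij})$, orthonormality is Lemma \ref{g} (2). The formula for $p$ follows from $P(\Omega_{ij})=\frac14\sum_{rs}e_{rs}\otimes g_{ij}e_{rs}g_{ij}^*$. It expresses $p$ as a sum of pairwise orthogonal projections.

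(2) The operator $g_{ij}g_{k1}g_{ij}^*$ is left multiplication by $c_ic_kc_i^*$, which does not depend on $j$. We sum over $j$ using $\sum_ju_{ij}=1$, then over $i$ using \eqref{avg}, and we obtain
$$\Phi(g_{k1})=\tr(c_k)1.$$

In the same way, $g_{ij}g_{1k}g_{ij}^*$ is right multiplication by $c_j^*c_kc_j$, and $\sum_iu_{ij}=1$ gives
$$\Phi(g_{1k})=\tr(c_k)1.$$

The case $k=1$ reads $\sum_rp_{rr}=\Phi(1)=1$. The cases $k\neq1$, together with Lemma \ref{g} (3), show that $\Phi$ vanishes on antisymmetric matrices. Therefore $p_{rs}-p_{sr}=\Phi(e_{rs}-e_{sr})=0$.
\end{proof}

\section{Proof of faithfulness}

We can now prove the theorem of Banica and Collins.

\begin{theorem}\label{main}
The map $\pi:A_s(4)\to C(SU_2,M_4(\mathbb C))$ is injective.
\end{theorem}

\begin{proof}
Choose an embedding $A_s(4)\subset B(H)$, and let $p$ be associated to $u$ as in Definition \ref{defp}. By Proposition \ref{p} and Lemma \ref{comm}, the entries of $p$ generate a commutative $C^*$-algebra $C(Y)\subset B(V\otimes H)$. Consider the elements
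$$w_{ij}=g_{ij}\,p\,g_{ij}^*\in M_4(C(Y))\subset B(V\otimes V\otimes H),$$
where $g_{ij}$ acts on the first factor.

For $y\in Y$ the matrix $p(y)$ is a real projection of trace $1$. So $p(y)=P(x_y)$ for some $x_y\in SU_2$, and $w_{ij}(y)=\pi_{x_y}(u_{ij})$. This holds at every point, so $w$ is a magic unitary, and the representation $\rho:A_s(4)\to M_4(C(Y))$ given by $u_{ij}\mapsto w_{ij}$ satisfies
\begin{equation}\label{one}
\rho(a)(y)=\pi_{x_y}(a)\qquad(a\in A_s(4),\ y\in Y).
\end{equation}

Now let $\Omega=\frac12\sum_rc_r\otimes c_r$. Any matrix $g$ satisfies $(g^t\otimes1)\Omega=(1\otimes g)\Omega$, and $g_{ij}^*=g_{ij}^t$, so $(g_{ij}^*\otimes1)\Omega=\Omega_{ij}$. By Proposition \ref{p} (1) we have, for $\eta\in H$,
$$w_{ij}(\Omega\otimes\eta)=g_{ij}\,p\,(\Omega_{ij}\otimes\eta)=g_{ij}(\Omega_{ij}\otimes u_{ij}\eta)=\Omega\otimes u_{ij}\eta.$$

Polynomials in the $u_{ij}$ being dense in $A_s(4)$, it follows that
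\begin{equation}\label{two}
\rho(a)(\Omega\otimes\eta)=\Omega\otimes a\eta\qquad(a\in A_s(4),\ \eta\in H).
\end{equation}

If $\pi(a)=0$, then $\rho(a)=0$ by \eqref{one}, and so $a=0$ by \eqref{two}.
\end{proof}

\section{Integration}

In \cite{bc} faithfulness is derived from a formula for the Haar functional. We show here that one can go in the other direction, so that nothing is lost with the present approach.

The algebra $A_s(4)$ has a comultiplication $\Delta(u_{ij})=\sum_ku_{ik}\otimes u_{kj}$. By Woronowicz's theorem \cite{wo}, it has a unique state $h$, the Haar functional, such that $(h\otimes\id)\Delta(a)=(\id\otimes h)\Delta(a)=h(a)1$ for all $a$.

We need a way of decomposing tensor products of the representations $\pi_x$. Such decompositions are known, compare \cite[Section 5]{v1}, and we give a direct argument.

\begin{lemma}\label{J}
Define $J_1,\ldots,J_4:V\to V\otimes V$ by $J_l(\xi)=\sum_k\xi c_k\otimes c_l^*c_k^*$. The ranges of these maps span $V\otimes V$, and for $x,y\in SU_2$ and $a\in A_s(4)$ we have
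$$(\pi_x\otimes\pi_y)(\Delta(a))\,J_l=J_l\,\pi_{xc_ly}(a).$$
\end{lemma}

\begin{proof}
The tensor $\sum_kb_k\otimes b_k^*$ is the same for all orthonormal bases $(b_k)$ of $V$. For $\alpha,\beta\in SU_2$, we may thus compute $J_l$ with the basis $b_k=\beta^*c_l^*c_k$, which gives
$$J_l(\alpha c_l\beta)=\sum_k\alpha c_k\otimes c_l^*c_k^*c_l\beta.$$
By \eqref{avg} the average of these vectors over $l$ is $\alpha\otimes\beta$, so the ranges span.

With $\alpha=c_ix$ and $\beta=yc_j$, the same formula reads
$$J_l(c_ixc_lyc_j)=\sum_k\pm\,c_ixc_k\otimes c_kyc_j.$$
This vector is in the range of the projection $v_{ij}=(\pi_x\otimes\pi_y)\Delta(u_{ij})$. For fixed $i$ the $v_{ij}$ are pairwise orthogonal, and the vectors $c_ixc_lyc_j$ form an orthonormal basis of $V$. Hence $v_{ij}J_l=J_lP(c_ixc_lyc_j)$, which is the required identity on the generators.
\end{proof}

\begin{theorem}\label{haar}
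For any $a\in A_s(4)$ we have $\int_{SU_2}\pi_x(a)\,dx=h(a)1$. In particular $h(a)=\int_{SU_2}\tr\pi_x(a)\,dx$, and $h$ is faithful.
\end{theorem}

\begin{proof}
The $g_{ij}$ commute up to signs, so $\pi_{c_kxc_l}(a)=g_{kl}\pi_x(a)g_{kl}^*$. The integral therefore commutes with all the $g_{kl}$, which span $M_4(\mathbb C)$ by Lemma \ref{g} (2). Thus it equals $\varphi(a)1$, for a certain state $\varphi$.

Let $b=(\varphi\otimes\id)\Delta(a)$. Integrating the identity of Lemma \ref{J} over $x$ gives
$$(1\otimes\pi_y(b))J_l=\varphi(a)J_l$$
for all $l$ and $y$. So $\pi_y(b)=\varphi(a)1$ for all $y$, and $b=\varphi(a)1$ by Theorem \ref{main}. Applying $h$, we get $\varphi(a)=(\varphi\otimes h)\Delta(a)=h(a)$.

Finally, if $h(a^*a)=0$, then the continuous nonnegative function $x\mapsto\tr\pi_x(a^*a)$ vanishes, and $a=0$ by Theorem \ref{main}.
\end{proof}

The laws of the diagonal averages can now be read off, by the argument of \cite[Section 5]{bc}.

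\begin{corollary}
For $d=1,2,4$, the law of $m_d=(u_{11}+\ldots+u_{dd})/d$ with respect to $h$ is $(1-d/4)\,\delta_0+(d/4)\,\mu_d$. Here $\mu_1=\delta_1$, $\mu_2$ is the Lebesgue measure on $[0,1]$, and $\mu_4$ is the rescaled free Poisson law $\frac2\pi\sqrt{t^{-1}-1}\,dt$ on $[0,1]$.
\end{corollary}

\begin{proof}
Write $x=\sum x_rc_r$. The matrices $g_{ii}$ are diagonal. We have $g_{11}=1$, and for $i\neq1$ the entries of $g_{ii}$ are $-1$ at positions $1,i$, and $1$ elsewhere. Hence $\pi_x(m_d)$ is obtained from $P(x)=(x_rx_s)$ by keeping only the $d$ diagonal blocks of size $4/d$.

Each block has rank at most $1$, and its trace is distributed as $x_1^2+\ldots+x_{4/d}^2$ on the sphere $S^3$. For $d=1$ this variable is $1$. For $d=2$ and $d=4$ it has the beta law of parameters $(1,1)$ and $(1/2,3/2)$ respectively, that is, $\mu_2$ and $\mu_4$. We conclude by Theorem \ref{haar}.
\end{proof}

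\end{document}
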